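\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Grid}{Grid}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Open problem}

\title{Layered graphs and hardness of\\ permutation pattern matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a permutation class $\cC$, the problem $\cC$-PPM asks whether one given permutation from $\cC$ contains another. Jelínek, Opler and Pekárek proved that it is NP-complete whenever $\cC$ contains long, efficiently constructible grid paths in which a constant fraction of the cells carry a fixed class that is not monotone-griddable. Under the exponential time hypothesis, they also excluded the running time $2^{o(\sqrt n)}$, and even $2^{o(n/\log n)}$ if that class contains a monotone juxtaposition.

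We give a short proof of this theorem, with the same hypotheses and the same bounds. The original reduction combines eight gadgets in four phases. We instead express satisfiability as an embedding problem for layered graphs, spread out the crossings by subdividing edges, and translate the graphs into permutations by a single rule.
\end{abstract}

\section{Introduction}

In \emph{Permutation Pattern Matching} (PPM), we are given two permutations, a \emph{pattern} $\pi$ and a \emph{text} $\tau$, and we ask whether some subsequence of $\tau$ is ordered in the same way as $\pi$. The problem is NP-complete, by a theorem of Bose, Buss and Lubiw~\cite{BBL}. For a pattern of length $k$ and a text of length $n$, it can be solved in time $f(k)\cdot n$, as shown by Guillemot and Marx~\cite{GM}, and in time $n^{k/4+o(k)}$, as shown by Berendsohn, Kozma and Marx~\cite{BKM}.

\paragraph*{Restricted instances}
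Requiring both permutations to lie in a fixed class $\cC$ gives the problem $\cC$-PPM. The best studied classes are the classes $\Av(\sigma)$ of permutations avoiding one pattern $\sigma$. For $\sigma$ of length at most three, the problem is polynomial~\cite{BBL,GV}. Jelínek and Kynčl~\cite{JK} showed that it is NP-complete for $\sigma=4321$. Jelínek, Opler and Pekárek~\cite{JOP} extended this to all $\sigma$ of length at least four, apart from five patterns and their symmetries.

\paragraph*{Grid classes}
The hardness results of~\cite{JOP} all come from one general theorem, restated below as Theorem~\ref{thm-main}. It applies to classes that contain long paths of grid cells, many of which can hold a Fibonacci permutation. Its proof simulates a formula by means of eight gadgets (copy, multiply, choose, pick, merge, follow, and two flips). These are assembled into phases for assignment, multiplication, sorting and evaluation, and the sorting phase has two implementations. We know of no earlier proof of the theorem that avoids this construction.

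Our proof rests on the observation that a grid path can store an arbitrary layered graph, provided that the crossings between consecutive layers are simple enough. The logic of the formula can then be handled entirely by the usual graph of compatible partial assignments. This graph has too many crossings, but bubble sort tells us how to subdivide its edges so that they become simple. No gadget has to be designed for copying a value, for moving one value past another, or for testing a clause. Both lower bounds come from the same argument, applied once to a grid and once to the incidence graph of the formula.

Several ingredients are borrowed. From~\cite{JOP} we keep the nested pairs of points, which go back to~\cite{JK}, the use of inversions to mark choices, radix sort, and the anchors and guarding pairs that hold an embedding in place. Our encoding of a vertex can be seen as a general form of their flip gadget. Representing vertices by pairs of points and edges by single points is familiar from reductions based on adjacency matrices~\cite{BKM,Opler}. Directing the rows and columns of a path is the consistent orientation of Vatter and Waton~\cite{VW}. Spreading each variable over a connected part of a host graph is a standard technique, used for instance by Marx~\cite{Marx}, and a grid is laid along a path diagonal by diagonal in~\cite{JOPlong}. None of these works is used as a black box. Beyond the NP-completeness of 3-SAT, we rely only on Theorems~\ref{thm-HV} and~\ref{thm-IPZ}, both of which the original proof also needs.

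\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify a permutation $\pi$ with the point set $\{(i,\pi_i)\}$. Any finite set of points with distinct $x$-coordinates and distinct $y$-coordinates represents a permutation. An \emph{embedding} of $\pi$ into $\tau$ is a map between their points that preserves the strict order in both coordinates. If there is one, $\tau$ \emph{contains} $\pi$. A \emph{class} is a set of permutations closed under passing to contained permutations.

The two \emph{monotone classes} consist of the increasing and of the decreasing permutations. The \emph{Fibonacci class} $\oplus21$ consists of the permutations obtained from an increasing one by exchanging disjoint pairs of neighbours. Their mirror images form the class $\ominus12$.

\subsection{Grid classes}

Let $\cM$ be a matrix whose entries are classes, possibly empty. A permutation lies in $\Grid(\cM)$ if the plane can be cut into columns and rows so that the points in each cell form a member of the corresponding entry; cells without points are always allowed. The \emph{cell graph} of $\cM$ has the infinite entries as vertices. Two of them are adjacent if they lie in one row or column with no infinite entry between them. A path in this graph is \emph{proper-turning} if it meets each row and each column at most twice.

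A class is \emph{monotone-griddable} if it lies in $\Grid(\cM)$ for some $\cM$ with only monotone and empty entries. A \emph{monotone juxtaposition} is a class $\Grid(\cM)$ where $\cM$ consists of just two monotone entries, side by side or one above the other.

\begin{theorem}[Huczynska and Vatter~\cite{HV}]\label{thm-HV}
Every class that is not monotone-griddable contains $\oplus21$ or $\ominus12$.
\end{theorem}

\subsection{Pattern matching complexity}

An instance of $\cC$-PPM is a pair $\pi,\tau$, promised to lie in $\cC$, and we must decide whether $\tau$ contains $\pi$. Running times are measured in the length $n$ of $\tau$. The \emph{exponential time hypothesis} (ETH) asserts that, for some $\delta>0$, 3-SAT on $\nu$ variables cannot be solved in time $O(2^{\delta\nu})$.

\begin{theorem}[Impagliazzo, Paturi and Zane~\cite{IPZ}]\label{thm-IPZ}
If 3-SAT on formulas with $m$ clauses can be solved in time $2^{o(m)}$, then ETH fails.
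\end{theorem}

Our formulas have at least two clauses, each with one to three literals. We may assume that every variable occurs in at least one and at most three clauses~\cite{Tovey}. Indeed, we can replace the $d\ge2$ occurrences of a variable by new variables $y_1,\dots,y_d$ and add the clauses $y_1\to y_2,\ \dots,\ y_d\to y_1$. This increases the number of clauses by a factor of at most four.

\section{Hardness of PPM}

A class $\cC$ has the \emph{computable $\cD$-rich path property} if there are $\eps>0$ and an algorithm that, given $k$, finds in time polynomial in $k$ a matrix $\cM$ such that $\Grid(\cM)\subseteq\cC$, the cell graph of $\cM$ is a proper-turning path with $k$ cells, and at least $\eps k$ of these cells equal $\cD$. As in~\cite{JOP}, the other cells of the path are taken to be monotone (every infinite class contains a monotone class). Entries off the path may be taken to be empty.

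\begin{theorem}[Jelínek, Opler and Pekárek~\cite{JOP}]\label{thm-main}
Suppose that $\cD$ is not monotone-griddable and that $\cC$ has the computable $\cD$-rich path property. Then $\cC$-PPM is NP-complete. Under ETH, it has no algorithm with running time $2^{o(\sqrt n)}$, and if $\cD$ contains a monotone juxtaposition, it has none with running time $2^{o(n/\log n)}$.
\end{theorem}

We derive the theorem from the following unconditional statement.\footnote{Kozma~\cite{Kozma} reports a recently claimed refutation of ETH. We neither use nor assess that claim. Proposition~\ref{pro-main} and the NP-completeness do not depend on the status of ETH.}

\begin{proposition}\label{pro-main}
Let $\cC$ and $\cD$ be as in Theorem~\ref{thm-main}. From a 3-CNF formula $\Phi$ with $m$ clauses, we can compute in polynomial time $\pi,\tau\in\cC$ such that $\tau$ contains $\pi$ if and only if $\Phi$ is satisfiable. Both have length $O(m^2)$, and $O(m\log m)$ if $\cD$ contains a monotone juxtaposition.
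\end{proposition}

\subsection{Overview of the proof of Theorem~\ref{thm-main}}

A \emph{layered graph} has linearly ordered vertex sets $V_0,\dots,V_r$, its \emph{layers}. Each edge joins a \emph{tail} in some $V_{t-1}$ to a \emph{head} in $V_t$, and the edges between these two layers form the \emph{stage} $E_t$. An \emph{embedding} of one layered graph into another maps each layer, in a strictly increasing way, into the layer with the same number, and maps edges to edges.

A stage has two natural orders. The \emph{tail order} sorts its edges by tail and then by head, and the \emph{head order} sorts them by head and then by tail. These orders disagree exactly on the pairs of crossing edges. We shall store each stage in one cell, using the two orders as the two coordinates. For example, a Fibonacci cell can store any stage in which every edge is crossed at most once.

We first determine what the cells can store (Lemma~\ref{lem-path}). We then turn $\Phi$ into two layered graphs (Lemmas~\ref{lem-layout} and~\ref{lem-graphs}) and subdivide them until every stage fits into a cell (Lemma~\ref{lem-subdivide}). Finally, we replace the graphs by points (Lemma~\ref{lem-encode}) and add guards that keep every point in its own cell (Lemma~\ref{lem-guards}). All constructions run in polynomial time, which will be evident from their descriptions.

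\subsection{Details of the hardness reduction}

\subsubsection{Moves}

A \emph{list} is a linear ordering of a finite set, and a \emph{move} is a pair $(A,B)$ of lists of the same set. We need three kinds of moves.
\begin{itemize}
\item The move is \emph{trivial} if $B=A$.
\item It is a \emph{swap} if $B$ arises from $A$ by exchanging disjoint pairs of neighbours, possibly none.
\item It is a \emph{split} if $B$ arises by dividing $A$ into two subsequences, called \emph{parts}, reversing none, one or both of them, and writing the first part before the second. The \emph{type} of the split records which parts are reversed, so there are four types. A part may be empty.
\end{itemize}

Suppose that the cell graph of $\cM$ is a proper-turning path $p_1,\dots,p_k$. Call rows and columns \emph{lines}. Two cells of the path in a common line are adjacent, and no line contains three. Hence there are distinct lines $\ell_0,\dots,\ell_k$, alternately rows and columns, such that $p_i=\ell_{i-1}\cap\ell_i$. A column orders its points by their $x$-coordinates, and a row by their $y$-coordinates. To \emph{direct} a line is to choose whether this order is increasing or decreasing. Once the lines are directed, we say that $p_i$ \emph{admits} a move $(A,B)$ if a point set ordered as $A$ by $\ell_{i-1}$ and as $B$ by $\ell_i$ belongs to the entry of $\cM$ at $p_i$.

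\begin{lemma}\label{lem-path}
Given $q$, we can find in time polynomial in $q$ such a path, with directed lines, with $\Grid(\cM)\subseteq\cC$ and with $k=O(q)$, in which all cells admit all trivial moves and at least $q$ cells, called \emph{good}, admit all swaps. If $\cD$ contains a monotone juxtaposition, we can also ensure that the good cells admit all splits of one common type $\theta$.
\end{lemma}

\begin{proof}
Take the path with $k=\lceil 8q/\eps\rceil$ cells given by the rich path property. Direct $\ell_0$ arbitrarily, and then direct $\ell_1,\ell_2,\dots$ in turn. For one direction of $\ell_i$, the trivial moves and the swaps in $p_i$ give the increasing permutations and $\oplus21$, respectively. For the other, they give the decreasing permutations and $\ominus12$. By Theorem~\ref{thm-HV}, we can thus make each monotone cell admit all trivial moves and each $\cD$-cell admit all swaps.

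In a side-by-side juxtaposition, the passage from the row order to the column order is an arbitrary split of a certain type, the parts being the two monotone sequences. In a vertical juxtaposition, the same holds for the passage from the column order to the row order. So if $\cD$ contains a juxtaposition, each $\cD$-cell admits all splits of some type for one of the two ways of traversing the path. One of these eight possibilities is shared by at least $\eps k/8\ge q$ cells. If necessary, we number the path backwards, which does not affect trivial moves or swaps.
\end{proof}

From now on, every split has type $\theta$, and splits are used only if $\cD$ contains a monotone juxtaposition. Two moves are \emph{alike} if both are swaps or both are splits. The \emph{move of a stage} is the pair formed by its tail order and its head order.

\subsubsection{From formulas to layered graphs}

Let $\Phi$ have variables $x_1,\dots,x_\nu$ and clauses $K_1,\dots,K_m$, so that $\nu\le3m$. A \emph{layout} of $\Phi$ is a layered graph with $O(m)$ vertices per layer and all degrees between $1$ and $4$, in which each vertex $v$ carries a \emph{bag} of at most four variables, such that
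\begin{enumerate}
\item[(L1)] for each clause, some bag contains all its variables, and
\item[(L2)] for each variable, the vertices whose bags contain it induce a connected subgraph.
\end{enumerate}
A \emph{route of length $s$} for a stage is a sequence $L_0,\dots,L_s$ of lists of its edges such that the tails are nondecreasing along $L_0$, the heads are nondecreasing along $L_s$, and each $(L_{j-1},L_j)$ is a split.

\begin{lemma}\label{lem-layout}
The formula $\Phi$ has
\begin{enumerate}
\item[(a)] a layout with $O(m)$ stages, each having a route of length $0$, and
\item[(b)] for any type $\theta$, a layout with one stage, having a route of length $\lceil\log_2\nu\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the grid on $[\nu]\times[m]$, with edges from $(i,j)$ to $(i,j+1)$ and to $(i+1,j)$. Put $(i,j)$ in layer $i+j-2$, and order each layer by $i$. No edges cross, so the tail order of a stage is a route of length $0$. The bag of $(i,j)$ consists of $x_i$ and the variables of $K_j$, which gives (L1). The variable $x_i$ occupies the path $\{i\}\times[m]$ and some of the paths $[\nu]\times\{j\}$, each of which meets the first path. This gives (L2).

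(b) Let layer $0$ consist of the clauses and layer $1$ of the variables, and join each clause to its variables. The bag of a clause is its set of variables, and the bag of $x_i$ is $\{x_i\}$. Conditions (L1) and (L2) are clear. Label the variables by distinct binary strings of length $s=\lceil\log_2\nu\rceil$. Let $L_0$ list the edges clause by clause, and obtain $L_j$ from $L_{j-1}$ by the split whose first part consists of the edges whose head has $j$-th bit $0$.

The elements of an interval that enter the same part remain an interval, whether or not that part is reversed. By induction, the edges whose heads have given first $j$ bits form an interval of $L_j$. Thus the edges at each variable are consecutive in $L_s$, and we order layer $1$ accordingly.
\end{proof}

Fix a layout. The \emph{fibre} of a vertex $v$ is the set of pairs $(v,\alpha)$, where $\alpha$ is a truth assignment to the bag of $v$ that satisfies every clause whose variables all lie in this bag. A fibre has at most $16$ elements.

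We define two layered graphs. The graph $H$ is the layout itself. In $G$, each vertex is replaced by its fibre, which forms an interval of the layer. For each edge $uv$ of the layout, we join $(u,\alpha)$ to $(v,\alpha')$ whenever $\alpha$ and $\alpha'$ agree on their common variables. These edges form the \emph{bundle} of $uv$. Finally, we insert $16$ isolated vertices between any two consecutive vertices of a layer of $H$, and between the corresponding fibres of $G$.

\begin{lemma}\label{lem-graphs}
Every embedding of $H$ into $G$ maps each edge into its own bundle. An embedding exists if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
The vertices of the layout are not isolated, so an embedding maps them into fibres. No two go to the same fibre, since there would be no room for the $16$ vertices between them. In each layer there are as many fibres as layout vertices, so every vertex goes to its own fibre, and every edge to its own bundle. The assignments chosen in this way agree along edges. By (L2), they combine into one assignment, and by (L1), it satisfies $\Phi$.

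Conversely, given a satisfying assignment, map each $v$ to $(v,\alpha)$, where $\alpha$ is the restriction of the assignment to the bag of $v$. Map the inserted vertices to their counterparts.
\end{proof}

\subsubsection{Subdividing the stages}

\begin{lemma}\label{lem-subdivide}
Suppose that the layout has $h$ stages, each with a route of length $s$. We can construct layered graphs $H'$ and $G'$ with $h(s+c)$ stages, for an absolute constant $c$, and with layers and stages of size $O(m)$, such that $H'$ embeds into $G'$ if and only if $\Phi$ is satisfiable. Corresponding stages of $H'$ and $G'$ have alike moves, and if $s=0$, all these moves are swaps.
\end{lemma}

\begin{proof}
Consider a stage of $H$ with route $L_0,\dots,L_s$. Replacing each edge in $L_0$ by its bundle gives a list $M_0$ of the same stage of $G$. Apply the splits of the route to $M_0$, sending each bundle to the same part as its edge. This gives lists $M_1,\dots,M_s$, where $M_j$ consists of the bundles in the order $L_j$.

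The list $M_s$ is almost sorted by heads. The edges with heads in a given fibre form an interval of length at most $4\cdot16^2$, and these intervals appear in the correct order. We run bubble sort in all intervals simultaneously: in one step, we exchange in every unsorted interval one pair of neighbours whose heads are in strictly decreasing order. Each step is a swap, and $d=\binom{4\cdot16^2}{2}$ steps suffice. Allowing idle steps, we obtain lists $M_{s+1},\dots,M_{s+d}$, the last of which has nondecreasing heads. Sorting $M_0$ by tails in the same way gives lists $M_{-1},\dots,M_{-d}$. Put $L_j=L_0$ for $j<0$ and $L_j=L_s$ for $j>s$. We claim that
\begin{equation}\label{eq-lists}
\text{every embedding $\phi$ of $H$ into $G$ maps $L_j$ to a subsequence of $M_j$}
\end{equation}
for $-d\le j\le s+d$. For $0\le j\le s$, this holds because $\phi$ maps each edge into its bundle. The heads are nondecreasing along $\phi(L_s)$, so bubble sort never exchanges two of these edges. This proves the claim for $j>s$, and the case $j<0$ is symmetric.

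Now insert copies of $L_{-d},\dots,L_{s+d}$ as new layers between the two layers of this stage of $H$, and replace each edge by the path through its copies. Do the same in $G$ with $M_{-d},\dots,M_{s+d}$. In each graph, the stage is replaced by $s+2d+2$ stages. The first and the last of them have trivial moves, because the first list is sorted by tails and the last by heads. The other moves are those between consecutive lists, namely $d$ swaps, $s$ splits and $d$ swaps.

Treating all stages in this way yields $H'$ and $G'$. By~\eqref{eq-lists}, an embedding of $H$ into $G$ extends to the new layers. Conversely, a new vertex has exactly one neighbour in each adjacent layer. So an embedding of $H'$ into $G'$ maps subdivided edges to subdivided edges, and restricts to an embedding of $H$ into $G$. Lemma~\ref{lem-graphs} finishes the proof.
\end{proof}

\subsubsection{From layered graphs to points}

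Fix a path from Lemma~\ref{lem-path}. A \emph{chain} $Q$ consists of disjoint finite sets $Q_1,\dots,Q_k$, called \emph{tiles}, and of linear orders $<_i$ on $Q_i\cup Q_{i+1}$ for $0\le i\le k$, where $Q_0=Q_{k+1}=\emptyset$. The \emph{move of tile $i$} leads from its order under $<_{i-1}$ to its order under $<_i$.

A chain determines a permutation: place $Q_i$ in the cell $p_i$ so that each line $\ell_i$ orders its points by $<_i$. If every cell admits the move of its tile, this permutation lies in $\Grid(\cM)\subseteq\cC$. A \emph{grid-preserving embedding} of a chain $P$ into a chain $T$ maps each $P_i$ into $T_i$ and preserves every $<_i$. Points in different columns, or different rows, compare as those lines do. Hence this is the same as an embedding of the two permutations that keeps each point in its cell.

Call two chains \emph{admissible} if their first two tiles are empty and, for each $i$, either both moves of tile $i$ are trivial, or $p_i$ is good and the two moves are alike.

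\begin{lemma}\label{lem-encode}
Let $H'$ and $G'$ be layered graphs with $r$ stages, with layers and stages of size at most $w$, and with alike moves in corresponding stages. If the path has at least $2r+3$ good cells, we can construct admissible chains $P$ and $T$, with tiles of size at most $2w$, such that $P$ has a grid-preserving embedding into $T$ if and only if $H'$ embeds into $G'$.
\end{lemma}

\begin{proof}
Choose good cells with indices $2<a_0<b_1<a_1<\dots<b_r<a_r$, and put $b_0=2$ and $b_{r+1}=k+1$. We obtain $P$ from $H'$ and $T$ from $G'$ by the same rule. For a graph with layers $V_t$ and stages $E_t$, tile $b_t$ is the set $E_t$, for $1\le t\le r$. For $b_t<i<b_{t+1}$, tile $i$ contains a \emph{pair} of points $v_i^-,v_i^+$ for each $v\in V_t$.

Let $b_t\le i<b_{t+1}$. Every point of tiles $i$ and $i+1$ \emph{belongs} to a vertex of $V_t$: a pair belongs to its vertex, and an edge to its endpoint in $V_t$. The order $<_i$ lists these points vertex by vertex, following the order of $V_t$. The block of a vertex $v$ is
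\[
\begin{array}{ll}
v_{i+1}^-\ \cdots\ v_{i+1}^+ & \text{if } i<a_t,\\[3pt]
v_i^+\ \cdots\ v_i^- & \text{if } i=a_t,\\[3pt]
v_i^-\ \cdots\ v_i^+ & \text{if } i>a_t.
\end{array}
\]
The dots stand for the points of the other tile that belong to $v$. These are either a pair, with the minus point first, or some edges, ordered by their other endpoints. Thus the pairs of $v$ are nested more and more tightly as we move away from tile $a_t$, and the innermost pairs enclose the edges at $v$.

The move of tile $b_t$ is the move of the stage $E_t$. The move of tile $a_t$ is the swap that exchanges the two points of every pair. All other moves are trivial, so $P$ and $T$ are admissible.

An embedding $\phi$ of $H'$ into $G'$ gives the grid-preserving embedding $v_i^\pm\mapsto\phi(v)_i^\pm$, $uv\mapsto\phi(u)\phi(v)$. Conversely, let $f$ be a grid-preserving embedding. In tile $a_t$, the orders $<_{a_t-1}$ and $<_{a_t}$ disagree exactly on the pairs. Hence $f$ maps the pair of each $v\in V_t$ onto the pair of some vertex $\phi(v)$, and $\phi$ is strictly increasing on $V_t$.

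Now move away from tile $a_t$ in either direction. If the pair of $v$ in one tile maps onto the pair of $\phi(v)$, then the points it encloses in the next tile map to points enclosed by the pair of $\phi(v)$, and these belong to $\phi(v)$. By induction, this holds all the way to tiles $b_t$ and $b_{t+1}$. So an edge $uv$ is mapped to an edge with tail $\phi(u)$ and head $\phi(v)$, and $\phi$ is an embedding.
\end{proof}

\subsubsection{Keeping points in their cells}

\begin{lemma}\label{lem-guards}
From admissible chains $P$ and $T$, we can construct $\pi,\tau\in\cC$ of length $O(|P|+|T|+k)$ such that $\tau$ contains $\pi$ if and only if $P$ has a grid-preserving embedding into $T$.
\end{lemma}

\begin{proof}
We add the same new points to both chains. Each tile $i\ge2$ receives four \emph{guards} $g_i^1,\dots,g_i^4$. We extend its move $(A,B)$ so that $B$ becomes $g_i^1g_i^2\,B\,g_i^3g_i^4$, while $A$ receives some \emph{early} guards at its beginning and the remaining \emph{late} guards at its end.
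\begin{itemize}
\item For a trivial move or a swap, $A$ becomes $g_i^1g_i^2\,A\,g_i^3g_i^4$.
\item For a split, the first part receives the early guards $g_i^1g_i^2$ or, if it is reversed, the late guards $g_i^2g_i^1$. The second part receives the late guards $g_i^3g_i^4$ or, if it is reversed, the early guards $g_i^4g_i^3$. If all four guards are at the same end, those of the first part come first.
\end{itemize}
By admissibility, we can use the same case in both chains. The move keeps its kind and type, so the cell still admits it. For $i\ge2$, the order $<_i$ becomes
\[
g_i^1,\ (\text{early guards}),\ g_i^2,\ (\text{old points}),\ g_i^3,\ (\text{late guards}),\ g_i^4,
\]
where the early and late guards are those of tile $i+1$, and the old points keep their order.

Let $N$ be one more than the number of points now in the text chain. Tile $1$ receives $2N$ \emph{anchors}, with the trivial move. In $<_1$, half of them precede the four guards of tile $2$ and half follow them. Let $\pi,\tau\in\cC$ be the permutations of the enlarged chains, whose tiles we again denote by $P_i$ and $T_i$. A grid-preserving embedding of the original chains extends to one of $\pi$ into $\tau$, by mapping each new point to its counterpart.

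Conversely, let $f$ be any embedding of $\pi$ into $\tau$. We show by induction that for each $i\ge2$,
\begin{equation}\label{eq-guards}
f^{-1}(T_i)=P_i,\quad\text{and $f$ maps each guard of $P_i$ to its counterpart.}
\end{equation}
By the choice of $N$, each half of $P_1$ has a point whose image lies in $T_1$. Call these two points $u$ and $v$. A point $z\in P_2$ lies between $u$ and $v$ in the coordinate used by $\ell_1$, but not in the other coordinate, since $z\notin\ell_0$. The same is then true of $f(z)$, $f(u)$ and $f(v)$. The first property puts $f(z)$ in $T_1\cup T_2$, and the second excludes the monotone set $T_1$. As $|P_2|=|T_2|=4$, this proves~\eqref{eq-guards} for $i=2$.

Assume~\eqref{eq-guards} for some $i<k$. In both permutations, $g_i^1$ and $g_i^4$ are the extreme points of the line $\ell_i$. So a point lies in $\ell_i$ if and only if its image does, that is, $f^{-1}(T_i\cup T_{i+1})=P_i\cup P_{i+1}$. Hence $f^{-1}(T_{i+1})=P_{i+1}$. The early guards of tile $i+1$ are exactly its points between $g_i^1$ and $g_i^2$, and the late guards are exactly its points between $g_i^3$ and $g_i^4$. Their numbers and orders are the same in both chains, so each maps to its counterpart. This completes the induction.

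By~\eqref{eq-guards} and injectivity, $f$ maps the old points of each tile to old points of the same tile. Its restriction to them is the required grid-preserving embedding.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Proposition~\ref{pro-main}]
Use the layout of Lemma~\ref{lem-layout}(b) if $\cD$ contains a monotone juxtaposition, and that of Lemma~\ref{lem-layout}(a) otherwise. The number $r$ of stages in Lemma~\ref{lem-subdivide} is $O(\log m)$ in the first case and $O(m)$ in the second. It does not depend on $\theta$, so we may begin by applying Lemma~\ref{lem-path} with $q=2r+3$. This gives a path with $k=O(r)$ cells and, in the first case, the type $\theta$.

Lemma~\ref{lem-subdivide} now gives $H'$ and $G'$. Lemma~\ref{lem-encode} turns them into admissible chains with tiles of size $O(m)$, and Lemma~\ref{lem-guards} turns these into $\pi,\tau\in\cC$ of length $O(mr)$. By the same three lemmas, $\Phi$ is satisfiable if and only if $\tau$ contains $\pi$.
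\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
An embedding can be checked in polynomial time, so the problem is in NP. It is NP-hard by Proposition~\ref{pro-main}. If $n=O(m^2)$, then $\sqrt n=O(m)$, and if $n=O(m\log m)$, then $n/\log n=O(m)$. In either case, an algorithm with the excluded running time would solve 3-SAT in time $2^{o(m)}$. By Theorem~\ref{thm-IPZ}, ETH would fail.
\end{proof}

\subsection{Consequences}

The applications in~\cite{JOP} use the reduction only through the statement of Theorem~\ref{thm-main}, so they carry over unchanged. In particular, it is shown there that $\Av(\sigma)$ satisfies the hypotheses, with a class $\cD$ containing a monotone juxtaposition, whenever $\sigma$ has length at least four and is not symmetric to $3412$, $3142$, $4213$, $4123$ or $41352$. For all these $\sigma$, Proposition~\ref{pro-main} reduces 3-SAT to instances of $\Av(\sigma)$-PPM of length $O(m\log m)$.

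\section{Open problems}

Our proof does not enlarge the family of classes known to be hard. To our knowledge, the following question from~\cite{JOP} is still unanswered.

\begin{problem}
Is $\Av(\sigma)$-PPM NP-complete for any of the five patterns $\sigma$ excluded above?
\end{problem}

The logarithm in Proposition~\ref{pro-main} has a single source, the length of the route in Lemma~\ref{lem-layout}(b). It is natural to ask whether a different reduction can avoid it.

\begin{problem}
Can 3-SAT with $m$ clauses be reduced in polynomial time to PPM with a text of length $O(m)$?
\end{problem}

\end{document}
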